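\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{openproblem}{Open Problem}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\RPR}{\mathcal R}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dom}{dom}

\title{Differential recursion beyond\\differentially algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawamura showed that Moore's real primitive recursive functions need not be differentially algebraic, and left open whether Euler's gamma function is among them. We prove that it is, and that so is Riemann's zeta function, each on its whole domain. The class also contains entire functions of every positive arity that satisfy no algebraic partial differential equation, and an exact extension of every partial recursive function. Moreover, once real constants are allowed, the inclusion claimed by Moore holds in reverse: on each compact set, every differentially algebraic function is real primitive recursive.
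\end{abstract}

\section{Introduction}

An analog computer produces a function by solving differential equations. For Shannon's General Purpose Analog Computer (GPAC), the functions so produced are, up to restriction to subintervals, the \emph{differentially algebraic} ones \cite{Sha,PE,GC}. An analytic function is called differentially algebraic if, locally and for each argument, its successive derivatives in that argument satisfy a nontrivial polynomial relation with constant coefficients. The standard examples of functions without this property are $\Gamma$ and $\zeta$ \cite{Hol,Ost}.

Moore \cite{Moo} proposed to organize analog computation in the manner of recursion theory. His \emph{real primitive recursive} functions are built from constants by composition and by solving initial value problems. Adding a zero-finding operator gives his \emph{real recursive} functions. Two of his assertions were as follows.

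\begin{claim}\label{c1}
Every real primitive recursive function is differentially algebraic.
\end{claim}

\begin{claim}\label{c2}
Every partial recursive function is obtained by restricting a real recursive function to the nonnegative integers.
\end{claim}

Kawamura \cite{Kaw,Kaw2} gave the first class a rigorous definition and refuted Claim~\ref{c1} with the binary function
\[
 \check\Gamma(R,s)=\int_{1/R}^R t^{s-1}e^{-t}\dd t .
\]
This function still satisfies an algebraic differential equation in $R$. Its limit as $R\to\infty$ is $\Gamma(s)$, but the class has no limit operator, and he left open whether $\Gamma$ belongs to it \cite[Section~3.4]{Kaw}. To our knowledge this has not been settled since.

We show that such limits can be eliminated. In Section~\ref{s:series} we use a theta function to do integer arithmetic in the exponents of power series. In Section~\ref{s:main} we deduce our main result, that \emph{$\Gamma$ and $\zeta$ are real primitive recursive} (Theorem~\ref{t:main}). The same method shows that Claim~\ref{c2} holds without the zero-finding operator (Theorem~\ref{t:rec}), and that Claim~\ref{c1} stays false if one asks merely for a single algebraic partial differential equation (Theorem~\ref{t:pde}). In Section~\ref{s:reverse} we prove the converse of Claim~\ref{c1}, with real constants and on compact sets (Theorem~\ref{t:reverse}), and show that no countable class of differentially algebraic functions is universal in this sense (Theorem~\ref{t:nofamily}). Section~\ref{s:related} discusses related work and what remains open. The known results that we use are stated in the appendix.

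We write $\N$, $\Z$, $\R$, $\C$ for the nonnegative integers, the integers, the reals and the complex numbers, and identify $\C$ with $\R^2$. For a multi-index $n$, the symbols $|n|$, $n!$, $z^n$ and $\D^n$ have their usual meaning. The bracket $[S]$ is $1$ if the statement $S$ holds and $0$ otherwise.

\paragraph{Constructible functions}
We follow the definitions of \cite{Kaw}. The class $\RPR$ of real primitive recursive functions is the least class of partial functions that contains the nullary constants $0$, $1$, $-1$ and is closed under juxtaposition, composition and \emph{differential recursion}. The last operator takes $f$ and $g$ to the solution $h$ of
\[
 h(v,t)=f(v)+\int_0^t g\bigl(v,\tau,h(v,\tau)\bigr)\dd\tau ,
\]
defined for each $v$ on its maximal interval. An expression is defined only where all its subexpressions are. The members of $\RPR$ are analytic with open domain. They include projections, addition, multiplication, $\exp$, $\sin$, $\cos$, $\pi$, and the functions $1/x$, $\sqrt x$, $\ln x$ on $(0,\infty)$ \cite[Lemma~11 and Theorem~12]{Kaw}.

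Call a function \emph{constructible on} a set $A$ if some member of $\RPR$ is defined throughout $A$ and agrees with it there. Thus a function constructible on the whole space belongs to $\RPR$. Constructibility is preserved by composition, by the complex field operations (with nonvanishing denominators), and by the complex exponential. By uniqueness, it is preserved by solving an initial value problem, as long as the solution stays in the set on which the right-hand side is constructible. In particular it is preserved by \emph{proper} integrals with parameters and constructible end points, since
\[
 \int_a^b g(v,t)\dd t=\int_0^1(b-a)\,g\bigl(v,a+(b-a)t\bigr)\dd t .
\]
This covers mean values over circles and tori of rational radius. It also covers $\ln(1+w)=\int_0^1 w(1+tw)^{-1}\dd t$, and hence $\sqrt{1+w}$, for complex $|w|<1$. We use these rules without comment.

\section{Arithmetic in power series}\label{s:series}

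\begin{definition}
A complex power series $A(z)=\sum_{n\in\N^k}a(n)z^n$ is \emph{admissible} if it converges and is constructible on some polydisc about the origin. We then call the array $a$ admissible as well. A relation on $\N^k$ is admissible if its characteristic function is.
\end{definition}

Arrays are extended by zero to $\Z^k$. Sums, products and exponentials of admissible series are admissible.

\subsection{Linear operations}

\begin{lemma}\label{l:ops}
The following operations preserve admissibility of arrays:
\begin{enumerate}
\item[\textup{(a)}] passing from $a$ to $a\circ L$, where $L\colon\N^l\to\Z^k$ is affine with integer coefficients;
\item[\textup{(b)}] pointwise multiplication;
\item[\textup{(c)}] passing from $a(n,j)$ to $\sum_j a(n,j)$, provided that for some $C\in\N$ we have $|j|\le C(1+|n|)$ whenever $a(n,j)\ne0$;
\item[\textup{(d)}] passing from $a(n,j)$ to $\sum_j a(n,j)r^{|j|}$, for any sufficiently small rational $r>0$.
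\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $L(n)=\lambda_0+\sum_i n_i\lambda_i$. For each $\nu\in\Z^k$, the mean of $A(w)w^{-\nu}$ over a fixed small torus is $a(\nu)$. Hence, for small $z$, the series of $a\circ L$ is the mean of $A(w)w^{-\lambda_0}\prod_i(1-z_iw^{-\lambda_i})^{-1}$. For (b), the product $A(z)B(z')$ is the series of $a(n)b(n')$, and (a) lets us put $n'=n$. For (c), let $y$ be the variables belonging to $j$. Dividing the series by $\prod_i(1-y_i)$ gives the array $\sum_{j'\le j}a(n,j')$, and we substitute $C(1+|n|)$ for each $j_i$ by (a). For (d), set each $y_i$ equal to $r$.
\end{proof}

Applying (a) to the series $1$ and $1/(1-z)$ shows that linear equations and inequalities with integer coefficients are admissible. By (b), admissible relations are closed under conjunction. By (c), they are closed under existential quantification when the witnesses are \emph{unique and linearly bounded}.

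\subsection{Multiplication}

Nonlinear relations come from Jacobi's elliptic functions, regarded as functions of their parameter.

\begin{lemma}\label{l:theta}
The series $\sum_{n\in\N}z^nq^{n^2}$ is admissible. That is, the relation $m=n^2$ is admissible.
\end{lemma}

\begin{proof}
For complex $|\mu|<1$, let
\begin{equation}\label{e:K}
 K=K(\mu)=\int_0^{\pi/2}(1-\mu\sin^2t)^{-1/2}\dd t .
\end{equation}
Consider the following initial value problem in a real variable $v$:
\[
 y_1'=2Ky_2y_3,\qquad y_2'=-2Ky_1y_3,\qquad y_3'=-2K\mu y_1y_2,\qquad y(0)=(0,1,1).
\]
For $\mu=0$ its solution is $(\sin\pi v,\cos\pi v,1)$. So for small $|\mu|$ the solution exists on $[0,1]$, is holomorphic in $\mu$, and is constructible. Put $p(\mu,v)=4K^2y_3^2$ and
\[
 h(\mu,v)=\exp\int_0^v(v-t)\Bigl(p(\mu,t)-\int_0^1p(\mu,u)\dd u\Bigr)\dd t,
 \qquad
 \vartheta(\mu,v)=\frac{h(\mu,v)}{\int_0^1h(\mu,u)\dd u}.
\]
The denominator is nonzero for small $|\mu|$, because $h(0,v)=1$. Therefore
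\[
 H(z,\mu)=\int_0^1\frac{\vartheta(\mu,v)}{1+ze^{-2\pi\ii v}}\dd v,
 \qquad
 Q(\mu)=-\int_0^1\vartheta(\mu,v)e^{-2\pi\ii v}\dd v
\]
are holomorphic and constructible near the origin.

For small $\mu>0$ we have $y_3=\operatorname{dn}(2Kv)$. Let $q$ and $\theta(v)=\sum_{n\in\Z}(-1)^nq^{n^2}e^{2\pi\ii nv}$ be as in Theorem~\ref{o:jacobi}, which says that $(\ln\theta)''-p$ is independent of $v$. Since $(\ln\theta)'$ has period $1$ and vanishes at $0$, we get $h=\theta/\theta(0)$. Since $\theta$ has mean $1$, we get $\vartheta=\theta$. Thus
\[
 H(z,\mu)=\sum_{n\in\N}z^nq^{n^2},\qquad Q(\mu)=q=\mu/16+O(\mu^2).
\]
So $Q$ has a holomorphic inverse near $0$. This inverse is constructible near $0$: the derivative $Q'$ is constructible by Cauchy's formula, and $u(t)=Q^{-1}(tq)$ solves $u'=q/Q'(u)$, $u(0)=0$. The constructible function $H(z,Q^{-1}(q))$ equals the desired series for small $q>0$, and hence for all small complex $q$.
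\end{proof}

The formula $2ab=(a+b)^2-a^2-b^2$ does not immediately give multiplication, because $a^2$ is not linearly bounded in $a$, $b$ and $ab$. We apply it to digits instead.

\begin{lemma}\label{l:mult}
The relation $c=ab$ is admissible.
\end{lemma}

\begin{proof}
Let $B\ge1$ be the integer with $(B-1)^2\le a+b+c<B^2$. Write $a=a_1B+a_0$ and $b=b_1B+b_0$ with $0\le a_i,b_i<B$, and let $d=a_1b_0+a_0b_1$. As $c<B^2$, we have $c=ab$ if and only if
\[
 a_1b_1=0,\qquad d<B,\qquad c=dB+a_0b_0 .
\]
Every product $uv$ in these definitions and conditions has $u,v\le B$. For each of them, introduce variables for $uv$, $u^2$, $v^2$ and $(u+v)^2$, tied together by three instances of Lemma~\ref{l:theta} and a linear equation. This expresses $c=ab$ by existential quantification over an admissible relation. The witnesses are unique and at most $4B^2\le8(1+a+b+c)$.
\end{proof}

\subsection{Fibonacci numbers}

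We shall need a sequence of geometric growth \emph{together with its index}. Let $F_0=0$, $F_1=1$ and $F_{k+2}=F_{k+1}+F_k$.

\begin{lemma}\label{l:fib}
The relation $\mathrm{Fib}=\{\,(k,F_{2k},F_{2k+1})\mid k\in\N\,\}$ is admissible.
\end{lemma}

\begin{proof}
The set $P$ of pairs $(F_{2k},F_{2k+1})$ is the set of solutions in $\N^2$ of $y^2-xy-x^2=1$. Indeed, the map $(x,y)\mapsto(x+y,x+2y)$ preserves this form and generates $P$ from $(0,1)$. Conversely, a solution with $x\ge1$ has $x<y\le2x$, so the inverse map takes it to a solution in $\N^2$ with smaller $x$.

The equation says that the matrix on the left of
\[
 \begin{pmatrix}y-1&x\\x+y&y+1\end{pmatrix}
 =\begin{pmatrix}u_1\\u_2\end{pmatrix}\begin{pmatrix}v_1&v_2\end{pmatrix}
\]
is singular. When it holds, the entries are nonnegative and have greatest common divisor $1$. There is then exactly one such factorization over $\N$, with $u$ the primitive nonnegative vector spanning the columns. The four witnesses are at most $x+y+1$, so $P$ is admissible by Lemma~\ref{l:mult}. So is its projection $Y=\{F_1,F_3,F_5,\dots\}$.

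Let $\ell_n$ be the coefficients of $\ln(1+w)$. Since $\ell_0=0$, Lemma~\ref{l:ops}(c) shows that the array $(n,m)\mapsto\sum_y\ell_n[y\in Y][m=ny]$ is admissible. Its series is $\sum_{y\in Y}\ln(1+wq^y)$. Exponentiating, we find that
\[
 \prod_{y\in Y}(1+wq^y)=\sum_{k,x}b(k,x)w^kq^x
\]
is admissible, where $b(k,x)$ counts the $k$-element subsets of $Y$ with sum $x$. Because $F_1+F_3+\dots+F_{2j-1}=F_{2j}<F_{2j+1}$, the only subset with sum $F_{2j}$ consists of the first $j$ elements. Thus $b(k,F_{2j})=[k=j]$, and $b(k,x)[(x,y)\in P]$ is the characteristic function of $\mathrm{Fib}$.
\end{proof}

\section{Functions that are not differentially algebraic}\label{s:main}

\subsection{Improper integrals}

\begin{theorem}\label{t:mellin}
Let $a>0$ be a constant in $\RPR$, and let $g$ be constructible on $[a,\infty)$. Suppose that $g(t)=G(e^{-t})$ for all large $t$, where $G$ is an admissible series with $G(0)=0$. Then the entire function
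\[
 s\mapsto\int_a^\infty t^{s-1}g(t)\dd t\qquad(s\in\C)
\]
belongs to $\RPR$.
\end{theorem}

\begin{proof}
Write $G(z)=\sum_{n\ge1}g_nz^n$ and consider the array
\[
 (k,u,v)\mapsto\sum_{n,x,y}g_n\,[(k,x,y)\in\mathrm{Fib}]\,[u=nx]\,[v+k=ny].
\]
A nonzero term has $n,y\ge1$ and $x\le y$, and hence $n,x,y\le v+k$. So the series $S$ of this array is admissible by Lemmas \ref{l:ops}, \ref{l:mult} and~\ref{l:fib}, say on the polydisc of radius $\rho$. As $F_{2k+1}\ge k$, each pair $(k,n)$ with $n\geq 1$ contributes exactly one term, and
\begin{equation}\label{e:S}
 S(wq_2,q_1,q_2)=\sum_{k\in\N}w^k\,G\bigl(q_1^{F_{2k}}q_2^{F_{2k+1}}\bigr)
 \qquad\text{if }|wq_2|,|q_1|,|q_2|<\rho .
\end{equation}

Let $\varphi=(1+\sqrt5)/2$, so that $\varphi^{2k}=F_{2k}/\varphi+F_{2k+1}$. Put $T=C+|s|^2$, where $C>a$ is a large integer independent of $s$. For $t\ge T$ we take
\[
 w=\varphi^{2s},\qquad q_1=e^{-t/\varphi},\qquad q_2=e^{-t}.
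\]
Since $\varphi^2<e$, we have $|wq_2|\le e^{|s|-T}\le e^{1-C}$. So for large $C$ the formula \eqref{e:S} applies, and its right-hand side is $\sum_k\varphi^{2ks}g(\varphi^{2k}t)$. Cut $[T,\infty)$ at the points $\varphi^{2k}T$ and rescale each piece to the first. By absolute convergence,
\[
 \int_a^\infty t^{s-1}g(t)\dd t
 =\int_a^Tt^{s-1}g(t)\dd t
 +\int_T^{\varphi^2T}t^{s-1}S\bigl(\varphi^{2s}e^{-t},e^{-t/\varphi},e^{-t}\bigr)\dd t .
\]
Both integrals on the right are proper, and are constructible on all of $\C$.
\end{proof}

\subsection{The gamma and zeta functions}

\begin{theorem}\label{t:main}
The entire functions $1/\Gamma(s)$ and $(s-1)\zeta(s)$ are real primitive recursive. So are $\Gamma$ on $\C\setminus\{0,-1,-2,\dots\}$ and $\zeta$ on $\C\setminus\{1\}$, and the restrictions of all four functions to $\R$ and to $(0,\infty)$.
\end{theorem}

\begin{proof}
Hankel's formula \cite[\S12.22]{WW}, with the contour made of the unit circle and two copies of $(-\infty,-1]$, reads
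\[
 \frac1{\Gamma(s)}=\frac1{2\pi}\int_{-\pi}^{\pi}\exp\bigl(e^{\ii t}+\ii(1-s)t\bigr)\dd t
 +\frac{\sin\pi s}{\pi}\int_1^\infty t^{-s}e^{-t}\dd t\qquad(s\in\C).
\]
The first integral is proper. The second is covered by Theorem~\ref{t:mellin} with $G(z)=z$.

Next let $\omega(t)=\sum_{n\ge1}e^{-\pi n^2t}$ and $M(s)=\int_1^\infty t^{s-1}\omega(t)\dd t$. Riemann's formula \cite[\S2.6]{Tit} gives, for all $s\in\C$,
\[
 (s-1)\zeta(s)=\frac{\pi^{s/2}}{2\,\Gamma(1+s/2)}
 \Bigl(1+s(s-1)\Bigl(M\Bigl(\frac s2\Bigr)+M\Bigl(\frac{1-s}2\Bigr)\Bigr)\Bigr).
\]
It therefore suffices to show that $M\in\RPR$. On $(0,1)$, the function $K$ of \eqref{e:K} and its derivative are positive and given by proper integrals, and $K(\mu)\to\infty$ as $\mu\to1$. So $\tau(\mu)=K(1-\mu)/K(\mu)$ maps $(0,1)$ onto $(0,\infty)$ and has a negative constructible derivative. Its inverse $\mu(t)$ solves $\mu'=1/\tau'(\mu)$, $\mu(1)=1/2$, and is thus constructible on $(0,\infty)$. So is $\omega$, because $1+2\omega(t)=\sqrt{2K(\mu(t))/\pi}$ by Theorem~\ref{o:jacobi}. The series $G(z)=\sum_{n\ge1}z^{n^2}$ is admissible by Lemmas \ref{l:theta} and~\ref{l:ops}. Theorem~\ref{t:mellin} with $a=\pi$ and $g(t)=\omega(t/\pi)$ now shows that $\pi^sM(s)$ belongs to $\RPR$, and hence so does $M$.

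Division gives $\Gamma$ and $\zeta$ with the stated domains. To restrict to $\R$ or $(0,\infty)$, compose with $x\mapsto(x,0)$ or $x\mapsto(\exp\ln x,0)$ and take the real part.
\end{proof}

In particular, Claim~\ref{c1} fails for total functions of one real variable.

\subsection{Recursive functions without minimization}

\begin{lemma}\label{l:re}
Every recursively enumerable set $E\subseteq\N^k$ is the support of a nonnegative admissible array.
\end{lemma}

\begin{proof}
By Theorem~\ref{o:mrdp}, after introducing variables for subterms, $E$ is the projection of a conjunction $\Phi(n,j)$ of linear equations and equations of the form $c=ab$. This $\Phi$ is admissible. Take $\sum_j[\Phi(n,j)]r^{|j|}$ as in Lemma~\ref{l:ops}(d).
\end{proof}

\begin{lemma}\label{l:interp}
Let $a$ be a real admissible array on $\N^k\times\N^m$, where $m$ may be $0$. There is a total function $\hat a\colon\R^{k+m}\to\R$ in $\RPR$ such that $\hat a(n,x)=\sum_ja(n,j)x^j/j!$ for all $n\in\N^k$ and $x\in\R^m$.
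\end{lemma}

\begin{proof}
Fix a small rational $r>0$. Put $z_l=re^{2\pi\ii u_l}$ and $w_l=re^{2\pi\ii v_l}$, and let
\[
 \hat a(y,x)=\operatorname{Re}\int_{[0,1]^{k+m}}A(z,w)
 \exp\Bigl(-\sum_{l=1}^ky_l(\ln r+2\pi\ii u_l)+\sum_{l=1}^m\frac{x_l}{w_l}\Bigr)\dd u\dd v .
\]
For $y=n$ the exponential equals $z^{-n}\sum_jx^jw^{-j}/j!$. Integrate term by term.
\end{proof}

\begin{theorem}\label{t:rec}
A partial function $\phi$ from $\N^k$ to $\N$ is partial recursive if and only if there is $f\in\RPR$ with $\dom f\cap\N^k=\dom\phi$ that agrees with $\phi$ on this set. If $\phi$ is total recursive, $f$ can be chosen total.
\end{theorem}

\begin{proof}
The ``if'' part follows from Theorem~\ref{o:comp}. Conversely, let $\beta(n,y)$ be given by Lemma~\ref{l:re} for the graph of $\phi$. The array $y\mapsto y$ has the admissible series $z/(1-z)^2$. So for a small rational $r>0$ the arrays
\[
 a(n)=\sum_y\beta(n,y)r^y,\qquad b(n)=\sum_yy\,\beta(n,y)r^y
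\]
are admissible. The support of $a$ is $\dom\phi$, and there $b=\phi a$. Using Lemma~\ref{l:interp} and Theorem~\ref{t:main}, put
\[
 f(x)=\frac{\hat a(x)\,\hat b(x)}{\hat a(x)^2+\sum_{l=1}^k\bigl((1/\Gamma)(-x_l)\bigr)^2}.
\]
The sum in the denominator vanishes exactly on $\N^k$. Hence $f$ is undefined exactly on $\N^k\setminus\dom\phi$, and equals $\phi$ on $\dom\phi$.
\end{proof}

\subsection{Functions satisfying no differential equation}

An \emph{algebraic partial differential equation} for $f$ is an identity $P[f]=0$, where $P$ is a nonzero real polynomial in $x$ and finitely many indeterminates $y_a$, and $P[f]$ results from substituting $\D^af$ for $y_a$. Let $W_0,W_1,\dots$ be the standard list of the recursively enumerable subsets of $\N$.

\begin{theorem}\label{t:pde}
For each $m\ge1$ there is a total function $f\colon\R^{1+m}\to\R$ in $\RPR$ with the following property. For every $e\in\N$, the function $f(e,\cdot)$ is entire; it is a polynomial if $W_e$ is finite, and otherwise it satisfies no algebraic partial differential equation.
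\end{theorem}

\begin{proof}
Let $\nu_k=(2^{(mk+1)!},\dots,2^{(mk+m)!})\in\N^m$. Then $|\nu_k|/|\nu_{k-1}|\to\infty$. Also, a nonzero polynomial does not vanish at $\nu_k$ for large $k$, since one of its monomials dominates the others there. Let $\beta$ be a real admissible array with support $\{\,(e,\nu_k)\mid k\in W_e\,\}$, and let $f=\hat\beta$. Then
\[
 g(x):=f(e,x)=\sum_{k\in W_e}c_kx^{\nu_k}\qquad\text{with all }c_k\ne0,
\]
and the series converges everywhere.

Suppose that $W_e$ is infinite and $P[g]=0$, with $P$ of least total degree in the $y_a$. This degree is positive, and by minimality the operator $L=\sum_a(\partial P/\partial y_a)[g]\,\D^a$ is nonzero. Expand it as $\sum c_{a,b}x^b\D^a$. Let $L_0$ be the finite sum of those nonzero terms for which $|b|-|a|$ takes its least value $d$. Then
\[
 L_0x^\nu=\sum_\delta p_\delta(\nu)x^{\nu+\delta},\qquad
 p_\delta(\nu)=\sum_{b-a=\delta}c_{a,b}\prod_i\nu_i(\nu_i-1)\cdots(\nu_i-a_i+1).
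\]
Falling factorials are linearly independent, so some $p_\delta$ is a nonzero polynomial. Hence $L_0x^{\nu_k}\ne0$ for all large $k$.

For a large $k\in W_e$, write $g=h+r$, where $h$ collects the terms of index less than $k$. Taylor's formula for $P$ gives
\[
 P[h]=P[g-r]=-Lr+\bigl(\text{terms of degree at least }2|\nu_k|-O(1)\bigr).
\]
So $P[h]$ has the nonzero homogeneous part $-c_kL_0x^{\nu_k}$, of degree $|\nu_k|+d$. But $P[h]$ is a polynomial of degree $O(|\nu_{k-1}|)$, a contradiction.
\end{proof}

It follows that no effective test can single out the terms for which Claim~\ref{c1} is true.

\begin{corollary}
The set of terms of $\RPR$ that define differentially algebraic functions is $\Pi^0_3$-complete.
\end{corollary}

\begin{proof}
By \cite[Theorem~3]{Kaw}, a term is in this set if and only if, for every closed rational box in its domain, every component and every argument, some nonzero integer polynomial annihilates the successive derivatives at all rational points of the box. This is a $\Pi^0_3$ condition by Theorem~\ref{o:comp}.

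Since finiteness of $W_e$ is $\Sigma^0_2$-complete, every $\Pi^0_3$ set has the form $\{\,e\mid W_{\phi(e,j)}\text{ is finite for all }j\,\}$ with $\phi$ total recursive. Extend $\phi$ to a total $\tilde\phi\in\RPR$ by Theorem~\ref{t:rec}. The function $\operatorname{rd}y=y-\pi^{-1}\arctan(\tan\pi y)$ belongs to $\RPR$ and gives the integer nearest to $y\notin\Z+\frac12$. Take $f$ from Theorem~\ref{t:pde} with $m=1$. Then $x\mapsto f(\tilde\phi(e,\operatorname{rd}(x^2)),x)$ is differentially algebraic exactly when $e$ is in the given set.
\end{proof}

\section{Differentially algebraic functions}\label{s:reverse}

Every real constant is differentially algebraic, whereas $\RPR$ is countable. A converse of Claim~\ref{c1} must therefore allow real constants. By a \emph{section} of a function $F$ we mean a function $x\mapsto F(c,x)$, where $c$ is a fixed real tuple. Call a function \emph{$\R$-constructible} on a set if it agrees there with a section of a member of $\RPR$. The closure rules in the introduction hold for this notion too.

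\subsection{The reverse inclusion}

We first recall the usual reduction to an explicit system; compare \cite[Lemma~5]{Kaw}.

\begin{lemma}\label{l:system}
Let $f$ be holomorphic on a connected open set $\Omega\subseteq\C^m$, and real-valued and differentially algebraic on a nonempty open subset of $\Omega\cap\R^m$. There are a finite tuple $Y$ of derivatives of $f$, including $f$, a polynomial $\Xi$ with $\Xi(Y)\not\equiv0$, and rational maps $R_i$ with powers of $\Xi$ as denominators, such that $\partial_iY=R_i(Y)$ wherever $\Xi(Y)\ne0$.
\end{lemma}

\begin{proof}
For each $i$ take a relation $P_i(f,\partial_if,\dots,\partial_i^{N_i}f)=0$ on $\Omega$, with $N_i$ least and then the degree in the last variable least. The derivative $\Xi_i$ of $P_i$ in that variable does not vanish identically on these functions. Differentiating the relation expresses $\partial_i^{N_i+1}f$ rationally in $f,\dots,\partial_i^{N_i}f$, with denominator $\Xi_i$. Let $Y=(\D^bf)_{b\le N}$ and $\Xi=\prod_i\Xi_i$. Applying $\D^b$ with $b\le N$ and $b_i=0$ to this expression gives those components of $\partial_iY$ that are not already in $Y$.
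\end{proof}

The system says nothing at the zeros of $\Xi(Y)$, which is why the classical theorems on the GPAC pass to subintervals. In $\RPR$ we can go around these zeros.

\begin{theorem}\label{t:reverse}
Let $f$ be differentially algebraic on an open set $U\subseteq\R^m$.
\begin{enumerate}
\item[\textup{(a)}] $f$ is $\R$-constructible on every compact subset of $U$.
\item[\textup{(b)}] If $m=1$ and $U$ is an interval, there are two disjoint closed discrete subsets $E$, $E'$ of $U$ such that $f$ is $\R$-constructible on $U\setminus E$ and on $U\setminus E'$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $f$ is scalar. Extend it holomorphically to a union $\Omega\supseteq U$ of complex balls centred at points of $U$.

(a) We first show that $f$ is $\R$-constructible on a neighbourhood of each $a\in\Omega$. Apply Lemma~\ref{l:system} to one of the balls containing $a$. Suppose that $\Xi(Y(a))\ne0$. Then for $z$ near $a$, the value $Y(z)$ is $y(1)$, where
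\[
 y'=\sum_i(z_i-a_i)R_i(y),\qquad y(0)=Y(a),
\]
and this involves only finitely many constants. Suppose instead that $\Xi(Y(a))=0$. Choose $v\in\C^m$ such that $\xi\mapsto\Xi(Y(a+\xi v))$ has an isolated zero at $0$. After shrinking $v$, the closed disc $\{\,a+\xi v\mid|\xi|\le1\,\}$ lies in the ball, and $\Xi(Y)$ has no zero on its boundary circle. For $z$ near $a$,
\[
 f(z)=\int_0^1f(z+e^{2\pi\ii t}v)\dd t .
\]
Cut the circle into finitely many closed arcs, each inside a neighbourhood supplied by the first case. Small translates of the arcs stay inside these neighbourhoods. So the integral over each arc is $\R$-constructible near $a$, and hence so is $f$.

Now let a compact subset of $U$ be given. It lies in the interior of a set $D\subseteq\Omega$ that is a finite union of closed cubes of a grid in $\R^{2m}$. Subdivide $\partial D$ into finitely many cubes of dimension $2m-1$, on each of which $f$ is $\R$-constructible. By Theorem~\ref{o:bm}, the value $f(x)$ at an interior point of $D$ is a sum of integrals over these cubes of $f(\xi)$ times a rational function of the real coordinates of $\xi$ and $x$ with nonvanishing denominator. Each integral is $\R$-constructible on the interior of $D$.

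(b) A change of variable by an affine image of $\exp$ or $\tanh$ reduces us to $U=\R$, since composition preserves differential algebraicity. Apply Lemma~\ref{l:system} to $\Omega$, and let $Z$ be the zero set of $\Xi(Y)$, which is closed and discrete in $\Omega$. Removing its nonreal points from $\Omega$, we may assume $Z\subseteq\R$. Let $\delta(t)=\min\{1,\operatorname{dist}(t,\C\setminus\Omega)\}$. Theorem~\ref{o:bp} gives a function $\varepsilon$ with $|\varepsilon-\delta/2|\le\delta/4$ such that $\varepsilon$ and $\varepsilon'$ are $\R$-constructible on $\R$.

The functions $t\mapsto Y(t\pm\ii\varepsilon(t))$ solve $y'=(1\pm\ii\varepsilon')R_1(y)$, so they are $\R$-constructible on $\R$. Solving $\partial y/\partial\lambda=\ii\varepsilon(t)R_1(y)$ from $\lambda=1$ shows that $Y(t+\ii\lambda\varepsilon(t))$ is $\R$-constructible for $t\in\R\setminus Z$ and $\lambda\in[-1,1]$. Fix $c\ge1$, and compute $f(x)$ by Cauchy's formula on the boundary of
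\[
 \{\,t+\ii\lambda\varepsilon(t)\mid|t|\le c+x^2,\ |\lambda|\le1\,\}.
\]
This shows that $f$ is $\R$-constructible outside the closed discrete set $E_c=\{\,x\mid c+x^2\in Z\cup-Z\,\}$. Finally, $E_c$ and $E_{c'}$ are disjoint unless $c-c'$ is one of the countably many differences of elements of $Z\cup-Z$.
\end{proof}

\subsection{Why Claim~\ref{c1} had to fail}

Even a much weaker form of Theorem~\ref{t:reverse} is incompatible with Claim~\ref{c1}, for any countable class of functions. For $s>0$, the function
\[
 \gamma_s(x)=\int_1^xt^{s-1}e^{-t}\dd t\qquad(x>0)
\]
satisfies $x\gamma_s''=(s-1-x)\gamma_s'$ and is thus differentially algebraic.

\begin{theorem}\label{t:nofamily}
Let $\mathcal C$ be a countable set of differentially algebraic functions. For all but countably many $s>0$, there is no open interval on which $\gamma_s$ agrees with a section of a member of $\mathcal C$.
\end{theorem}

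\begin{proof}
Suppose otherwise. By countability, there are $F\in\mathcal C$ and an open box $V\times J\subseteq\dom F$, with $J\subseteq(0,\infty)$ and $F_x>0$ on the box, such that for uncountably many $s$ some $c_s\in V$ has $F(c_s,\cdot)=\gamma_s$ on $J$. Fix $x_0\in J$ and put
\[
 \sigma(c)=1+x_0+x_0\frac{F_{xx}(c,x_0)}{F_x(c,x_0)},\qquad\text{so that }\sigma(c_s)=s .
\]
Let $\mathcal O$ be the ring of functions on $V$ generated by $x_0$, $1/F_x(\cdot,x_0)$ and all $\D^aF(\cdot,x_0)$. It is countable and closed under partial differentiation.

For each $s$, let $I_s$ be the ideal of members of $\mathcal O$ vanishing at $c_s$. Choose $g_1,\dots,g_r\in I_s$ with independent differentials at $c_s$, with $r$ as large as possible. The points where the $g_i$ vanish and have independent differentials form an analytic manifold. Let $M_s$ be its connected component containing $c_s$. Only countably many manifolds arise, so some $M=M_s$ occurs for two values of $s$. Then $\sigma$ is not constant on $M$. Fix this $s$ and its $g_i$.

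Each minor of size $r+1$ of the Jacobian matrix of $(g_1,\dots,g_r,g)$, viewed as an operator on $g$, is a vector field with coefficients in $\mathcal O$. These fields are tangent to $M$ and span its tangent spaces. By maximality of $r$, they map $I_s$ into itself. So each member of $I_s$, restricted to $M$, vanishes to infinite order at $c_s$, and therefore vanishes on $M$. This applies to all $x$-derivatives at $x_0$ of $xF_{xx}-(\sigma-1-x)F_x$, so this function vanishes on $M\times J$. Solving the resulting equation gives, for $c\in M$ and $x,y\in J$,
\begin{equation}\label{e:H}
 H(\sigma(c),x,y)=\frac{F(c,y)-F(c,x)}{F_x(c,x_0)},
 \qquad\text{where }H(u,x,y)=\int_x^y\Bigl(\frac t{x_0}\Bigr)^{u-1}e^{x_0-t}\dd t .
\end{equation}

Let $\mathcal E$ be the field generated over $\R$ by the functions $\D^aF(c,x)$, $\D^aF(c,y)$ and $\D^aF(c,x_0)$ on the connected manifold $M\times J^2$. By \cite[Lemma~5]{Kaw}, there is $d$ such that any $d+1$ derivatives of $F$ satisfy a nontrivial polynomial relation on $V\times J$. Such relations survive substitution, so $\mathcal E$ has transcendence degree at most $3d$. Take one of the above vector fields $X$ with $X\sigma\not\equiv0$ on $M$. Applying the derivation $(X\sigma)^{-1}X$ of $\mathcal E$ repeatedly to \eqref{e:H} shows that $(\partial_u^jH)(\sigma(c),x,y)\in\mathcal E$ for every $j$. Hence there is a nonzero real polynomial $P$ with $P(H,\partial_uH,\dots,\partial_u^{3d}H)=0$ on $\sigma(M)\times J^2$. This set has interior points, so the relation holds for all $u,x,y>0$.

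We finish with the limit argument of \cite[Section~3.4]{Kaw}. As $x\to0$ and $y\to\infty$, the function $H$ and its $u$-derivatives tend to $e^{x_0}x_0^{1-u}\Gamma(u)$ and its derivatives. So this function, and with it $\Gamma$, is differentially algebraic. This contradicts H\"older's theorem \cite{Hol}.
\end{proof}

\section{Related works and open problems}\label{s:related}

\subsection{Related works}

Before \cite{Kaw}, Katriel \cite{Kat} answered a question of Rubel by showing that solutions of polynomial differential equations need not be differentially algebraic in their initial values. Differential recursion exposes precisely this dependence. Gra\c ca \cite{Gra} obtained $\Gamma$ and $\zeta$ as limits of GPAC outputs as time tends to infinity, and this was extended to all computable functions on computable compact intervals in \cite{BCGH}. Theorem~\ref{t:main} uses no limit: each value is reached exactly by integration over bounded intervals.

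Campagnolo, Moore and Costa \cite{CMC} obtained exact extensions of the discrete primitive recursive functions after adding a non-analytic basic function. Gra\c ca, Campagnolo and Buescu \cite{GCB} simulated Turing machines by polynomial differential equations up to a bounded error. Theorem~\ref{t:rec} is both analytic and exact.

Several of our tools have earlier sources. The quadratic equation for the Fibonacci numbers is familiar from Matiyasevich's work \cite{Mat}. Denef and Lipshitz \cite{DL}, among others, encoded Diophantine problems in power series solutions of differential equations. The last step of Theorem~\ref{t:pde} is a multivariate form of the classical gap argument \cite{Ost}. The choice of the manifold $M$ in Theorem~\ref{t:nofamily} follows a device used by Wilkie \cite{Wil}.

\subsection{Open problems}

Kawamura asked for a subclass of $\RPR$ closely related to the differentially algebraic functions. Theorem~\ref{t:nofamily} rules out one reading of this request: a subclass consisting of differentially algebraic functions cannot yield all of them as sections, even on subintervals. It does not rule out classes in which real constants are fed to a restricted integration operator; for a class of that restricted kind matching the GPAC, see Gra\c ca and Costa \cite{GC}.

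Theorem~\ref{t:reverse}(b) covers a whole interval with two sections. Its proof shows that one suffices when $Z$ is finite, but we have not been able to remove the exceptional set in general.

\begin{openproblem}
Is every differentially algebraic function on $\R$ a section of a real primitive recursive function?
\end{openproblem}

We also have no intrinsic description of the admissible series.

\appendix
\section{Old results}

Lemma~\ref{l:theta} and Theorem~\ref{t:main} use these identities of Jacobi \cite[Chapters 21 and 22]{WW}.

\begin{theorem}\label{o:jacobi}
Let $0<\mu<1$, let $K=K(\mu)$ be as in \eqref{e:K}, and let $\operatorname{dn}$ have modulus $\sqrt\mu$. Put $q=\exp(-\pi K(1-\mu)/K(\mu))$ and $\theta(v)=\sum_{n\in\Z}(-1)^nq^{n^2}e^{2\pi\ii nv}$. Then $\theta>0$ on $\R$, and $(\ln\theta)''(v)-4K^2\operatorname{dn}^2(2Kv)$ is independent of $v$. Moreover, $\sum_{n\in\Z}q^{n^2}=\sqrt{2K/\pi}$, and $q=\mu/16+O(\mu^2)$ as $\mu\to0$.
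\end{theorem}

Lemma~\ref{l:re} rests on the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}.

\begin{theorem}\label{o:mrdp}
Every recursively enumerable subset of $\N^k$ is a projection of the set of zeros, in nonnegative integers, of an integer polynomial.
\end{theorem}

Theorem~\ref{t:reverse} uses the Bochner--Martinelli formula \cite[Chapter~IV]{Ran} and the universal equation of Bournez and Pouly \cite{BP}.

\begin{theorem}\label{o:bm}
Let $D\subseteq\C^m$ be a finite union of closed cubes of a grid, and let $f$ be holomorphic near $D$. For $x$ in the interior of $D$ we have $f(x)=\int_{\partial D}f(\xi)\,\kappa(\xi,x)$. Here $\kappa$ is a fixed $(2m-1)$-form in $\xi$ whose coefficients are constant multiples of the functions $(\bar\xi_j-\bar x_j)/\lVert\xi-x\rVert^{2m}$.
\end{theorem}

\begin{theorem}\label{o:bp}
There is a polynomial vector field $p$ with rational coefficients such that, for all continuous $g\colon\R\to\R$ and $\eta\colon\R\to(0,\infty)$, some solution of $y'=p(y)$ exists on $\R$ and satisfies $|y_1-g|\le\eta$.
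\end{theorem}

The last fact is needed only for the easy directions of Theorem~\ref{t:rec} and of the corollary; compare \cite{Kaw2,GZB}.

\begin{theorem}\label{o:comp}
From a term defining $f\in\RPR$, one can effectively enumerate the closed rational boxes contained in $\dom f$, and compute $f$ and its derivatives on $\dom f$ to any precision.
\end{theorem}

\begin{proof}
By compactness it suffices to enumerate open boxes whose union is the domain. We use induction on the term. Only differential recursion, with initial value $f$ and integrand $g$, needs comment. Search for a closed rational box $V\subseteq\dom f$, a rational polygon $p$ on a compact interval of length $T$ about $0$, and positive rationals $\delta$, $\epsilon$, $L$ with $\epsilon(1+T)e^{LT}<\delta$, such that the following hold for all $v\in V$. The closed $\delta$-tube about $p$ lies in $\dom g(v,\cdot,\cdot)$; the derivative of $g$ has norm less than $L$ there; and $\lVert p(0)-f(v)\rVert$ and $\lVert p'(t)-g(v,t,p(t))\rVert$ are less than $\epsilon$. These conditions are semidecidable by the induction hypothesis. By Gronwall's inequality, they imply that the solution exists on the interval and stays within $\delta$ of $p$. Every point of the domain is covered in this way with arbitrarily small $\delta$. The derivatives solve the variational equations and are computed by the same search.
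\end{proof}

\end{document}
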